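\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\grp}[1]{\langle #1\rangle}

\title{The cardinalities of maximal independent generic sets\\ in the theory of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spectrum of a model of the theory of non abelian free groups is the set of cardinalities of its maximal independent sets of realizations of the generic type. We determine all possible spectra. Those of finitely generated models are exactly the non empty finite sets of positive integers. Those of models of cardinality $\lambda$ are exactly the singletons $\{\kappa\}$ with $\kappa\le\lambda$ and the non empty subsets of $\{1,2,\dots,\aleph_0\}$, and each of these occurs for a locally free model of cardinality $\lambda$.
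\end{abstract}

\section{Introduction}

Our starting point is the work of Louder, Perin and Sklinos \cite{LPS} and of Br\"uck \cite{Bruck} on the failure of dimension theory for the generic type of the free group.

By results of Sela \cite{Sel6} and of Kharlampovich and Myasnikov \cite{KM}, all non abelian free groups have the same first order theory $T_{fg}$. In what follows, a \emph{model} is a model of $T_{fg}$. This theory is stable \cite{Sel8} and connected \cite{Poizat,PillayForking}, so it has a single generic type $p_0$ over the empty set. An \emph{independent generic set} is a set of realizations of $p_0$ which is independent over the empty set. In a non abelian free group of finite rank, the maximal such sets are the bases \cite{PillayGenericity}. The following invariant thus extends the rank to arbitrary models:
\[
\Spec(M)=\{\,|D| \;:\; D \text{ is a maximal independent generic set in } M\,\}.
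\]
We call it the \emph{spectrum} of $M$. It equals $\{0\}$ when $M$ omits $p_0$.

Since $p_0$ has infinite weight \cite{PillayGenericity,Sklinos}, there is no reason for the spectrum to be a singleton. Louder, Perin and Sklinos found a finitely generated model with spectrum $\{1\}$, and another whose spectrum contains $2$ and $3$ \cite[Propositions 4.6 and 5.1]{LPS}. They asked for examples with arbitrarily large ratios. These were provided by Br\"uck, who built for each $n$ a finitely generated model whose spectrum contains $2$ and $n+2$ \cite[Theorem A]{Bruck}. This leads to the general problem.

\begin{question}\label{Q}
Which sets of cardinals are spectra of models of $T_{fg}$? Which are spectra of finitely generated models?
\end{question}

We answer both parts completely.

\begin{theorem}\label{MainFG}
A set is the spectrum of a finitely generated model of $T_{fg}$ if and only if it is a non empty finite set of positive integers. The model can be taken freely indecomposable.
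\end{theorem}

\begin{theorem}\label{MainAll}
Let $\lambda$ be an infinite cardinal. A set is the spectrum of a model of $T_{fg}$ of cardinality $\lambda$ if and only if it is a singleton $\{\kappa\}$ with $0\le\kappa\le\lambda$, or a non empty subset of $\{1,2,\dots,\aleph_0\}$. The model can be taken locally free.
\end{theorem}

To compute a spectrum, one has to control all the independent generic sets of a model, rather than exhibit two maximal ones. Given suitable free groups $A_i$, we construct a model containing them in which the finite independent generic sets are, up to conjugacy, just the parts of bases of the $A_i$ (Theorems \ref{SystemFG} and \ref{SystemLF}).

Sections \ref{Ind} and \ref{Towers} collect what we need from stability theory and from the theory of hyperbolic towers. The restrictions on spectra come from Lemma \ref{Bounds}. In Section \ref{FG} we build the finitely generated examples, by joining groups with four times punctured spheres. This surface already appears in \cite{LPS} and \cite{Bruck}; here we attach it in such a way that every tower structure is forced to use it.

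In Section \ref{LF} we build the locally free examples. They are direct limits of free groups along maps which are not elementary, but preserve more and more formulas. For other descriptions of infinitely generated models as unions of chains, see \cite{KMS,KN}. Section \ref{Spectra} puts these results together to answer Question \ref{Q}.

\section{Independence and spectra}\label{Ind}

We use freely the basic properties of forking and of generic types in stable groups, for which we refer to \cite{PillayStability}. A definable set is generic if finitely many of its left translates cover the group. By connectedness $p_0$ is stationary, and its non forking extension to a set of parameters is the unique generic type over that set. We write $p_0^{(n)}$ for the type of $n$ independent realizations of $p_0$. We denote by $\F_n$ the free group of rank $n$, and set $[a,b]=aba^{-1}b^{-1}$.

\begin{theorem}\label{FreeFacts}
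Let $\F$ be a non abelian free group.
\begin{itemize}
\item[(i)] \cite{Sel6,KM} Every non abelian free factor of $\F$ is an elementary subgroup.
\item[(ii)] \cite{PillayGenericity} A finite subset of $\F$ is an independent generic set if and only if it is part of a basis.
\end{itemize}
\end{theorem}

These results are usually stated in finite rank. They hold in any rank, since $\F$ is the directed union of the subgroups generated by the finite subsets of a basis. Recall also that, by the Kurosh theorem, a subset of a subgroup $A\le\F$ which is part of a basis of $\F$ is part of a basis of $A$.

For a group $M$, let $M^2$ be the subgroup generated by the squares, so that $M/M^2$ is a vector space over $\Z/2\Z$. The second part of the next lemma is a standard fact about countable stable theories.

\begin{lemma}\label{Bounds}
Let $D$ be an independent generic set in a model $M$.
\begin{itemize}
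\item[(i)] We have $|D|\le\dim M/M^2$.
\item[(ii)] If $E$ is a maximal independent generic set in $M$, then $|D|\le|E|+\aleph_0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $d_1,\dots,d_n\in D$ are distinct and $n\ge1$, then $d_1\cdots d_n$ realizes $p_0$, because the corresponding product of basis elements of a free group is primitive. For each $k$, the type $p_0$ says that $x$ is not a product of $k$ squares. Hence $d_1\cdots d_n\notin M^2$, and $D$ is linearly independent modulo $M^2$.

(ii) By local character, there is $D_0\subseteq D$ with $|D_0|\le|E|+\aleph_0$ such that $E$ is independent from $D$ over $D_0$. An element $d\in D\setminus D_0$ would be independent from $D_0$ over $\emptyset$ and from $E$ over $D_0$, hence from $E$ over $\emptyset$. As $p_0$ is not algebraic we would have $d\notin E$, contradicting the maximality of $E$. So $D=D_0$.
\end{proof}

A family $(A_i)_{i\in I}$ of subgroups of a group is \emph{malnormal} if $A_i\cap gA_jg^{-1}\ne\{1\}$ implies $i=j$ and $g\in A_i$.

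\begin{definition}
A generic system in a model $M$ is a malnormal family $(A_i)_{i\in I}$ of non trivial countable free subgroups with the following property: a non empty finite subset of $M$ is an independent generic set if and only if it is conjugate to a part of a basis of some $A_i$.
\end{definition}

\begin{lemma}\label{SystemSpec}
Let $(A_i)_{i\in I}$ be a generic system in $M$. If $I$ is empty then $\Spec(M)=\{0\}$. Otherwise, $\Spec(M)$ is the set of ranks of the groups $A_i$.
\end{lemma}

\begin{proof}
If $I$ is empty, $M$ omits $p_0$. Otherwise maximal independent generic sets are non empty. Every $A_i$ contains a realization of $p_0$, and every realization is conjugate into some $A_i$. So it is enough to show that if $d\in A_i$ realizes $p_0$, the maximal independent generic sets containing $d$ have cardinality the rank of $A_i$.

By malnormality, a set containing $d$ is an independent generic set exactly when each of its finite subsets is part of a basis of $A_i$. If $A_i$ has finite rank, a maximal such set is a basis. If $A_i$ has rank $\aleph_0$, a maximal such set is countable and cannot be finite.
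\end{proof}

\section{Hyperbolic towers}\label{Towers}

\subsection{Trees and surfaces}

Groups act on simplicial trees without inversions. A \emph{cyclic $G$-tree} is a tree on which $G$ acts with trivial or infinite cyclic edge stabilizers. Recall that the product of two elliptic elements with disjoint fixed sets is hyperbolic. We say that a non trivial element of $G$ is \emph{filling} if it is hyperbolic in every cyclic $G$-tree in which $G$ fixes no vertex.

\begin{theorem}[Guirardel and Levitt {\cite[Theorem 1.5]{GL}}]\label{Filling}
Every non abelian torsion-free hyperbolic group contains a filling element.
\end{theorem}

They show in fact that a random element is filling. In $\F_n$, any cyclically reduced word containing all reduced words of length $3$ is filling, by a result of Cashen and Manning \cite{CM} (see also \cite{GL}).

A \emph{graph of groups with surfaces} is a bipartite graph of groups, whose vertices are divided into surface type and non surface type vertices. A surface type vertex carries the fundamental group of a compact connected surface with non empty boundary and negative Euler characteristic. It has one incident edge for each boundary component, carrying the fundamental group of that component.

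We give each surface a hyperbolic metric with geodesic boundary. By a \emph{curve} we mean a two-sided simple closed geodesic which is not a boundary component. We use the same letter for a curve and for an element of the fundamental group which it represents.

Let $T$ be the Bass-Serre tree of a graph of groups with surfaces, and let $c$ be a curve on one of the surfaces. Splitting the surface group along $c$ gives a refinement $\hat T_c$ of $T$. It has \emph{old} edges, which come from $T$, and \emph{new} edges, which correspond to lifts of $c$. Collapsing the old edges gives a tree $T_c$ with a single orbit of edges, whose stabilizers are the conjugates of $\grp c$. Non surface type vertex groups are elliptic in $T_c$. An element of the surface group whose closed geodesic crosses $c$ is hyperbolic in $T_c$.

In the other direction, we use the following consequence of \cite[Theorem III.2.6]{MS}.

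\begin{lemma}\label{MSLemma}
Let $\Sigma$ be a compact orientable hyperbolic surface with geodesic boundary, and let $Y$ be a cyclic $\pi_1(\Sigma)$-tree in which boundary subgroups are elliptic. There is a (possibly empty) set of disjoint curves on $\Sigma$ such that the fundamental group of each complementary component is elliptic in $Y$.
\end{lemma}

The surfaces allowed in hyperbolic towers are the once punctured torus and those of Euler characteristic at most $-2$. We call them \emph{admissible}. An admissible surface contains two curves which cross. This is clear for the punctured torus. In the other cases, cut along a maximal family of disjoint simple closed geodesics in the interior with connected complement. The result is a planar surface with the same Euler characteristic, so it has at least four boundary components and contains two crossing curves.

\subsection{Floors, towers and generic sets}

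For the full definition of an extended hyperbolic tower we refer to \cite[Definitions 3.4 and 3.5]{LPS}. We need two theorems on towers, and we spell out the part of each that we use. The first is a special case of Sela's elementary embedding theorem, which comes from the arguments of \cite{Sel7} and is stated in \cite[Theorem 3.8]{LPS} and \cite[Theorem 2.1]{GLS}.

\begin{theorem}\label{Elementary}
Let $H\le G$ be non abelian torsion-free hyperbolic groups. Then $H$ is an elementary subgroup of $G$ in each of the following cases:
\begin{itemize}
\item[(i)] $G=H*\Z$;
\item[(ii)] $G$ is the fundamental group of a graph of groups with surfaces with two vertices, the non surface type vertex group is $H$, the surface is admissible, and there is a retraction $G\to H$ under which the surface group has non abelian image.
\end{itemize}
\end{theorem}

The second is due to Perin and Sklinos \cite[Theorem 7.1]{PS}, see \cite[Theorem 3.10]{LPS}.

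\begin{theorem}\label{TopFloor}
Let $D$ be a non empty finite independent generic set in a finitely generated model $G$. Then $\grp D$ is free and $G$ is an extended hyperbolic tower over $\grp D$. In particular, either $\grp D$ is a free factor of $G$, or $G$ decomposes as a graph of groups with surfaces which has an admissible surface, and in which $\grp D$ lies in a non surface type vertex group.
\end{theorem}

The decomposition in the second alternative is that of the top floor of the tower. We end with an application of an argument of Poizat \cite{Poizat}.

\begin{lemma}\label{FreeProduct}
Let $H$ be a torsion-free hyperbolic model and let $A$ be a free group of finite rank. Then $H$ is an elementary subgroup of $H*A$. A finite subset of $A$ is an independent generic set in $H*A$ if and only if it is part of a basis of $A$.
\end{lemma}

\begin{proof}
The first statement follows from Theorem \ref{Elementary}(i). Let $\phi(x)$ be a generic formula over $H$. Finitely many translates of $\phi$ by elements of $H$ cover $H$, so they also cover $H*\grp a$. Thus some $ha$ with $h\in H$ satisfies $\phi$. There is an automorphism fixing $H$ and sending $ha$ to $a$, so $a$ satisfies $\phi$. Hence $a$ is generic over $H$.

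By induction, a basis of $A$ is an independent generic set in $H*A$. So every tuple from $A$ has the same type in $H*A$ as in $\F_2*A$, and we conclude by Theorem \ref{FreeFacts}(ii).
\end{proof}

\section{Independent generic sets in finitely generated models}\label{FG}

This section is devoted to the following result.

\begin{theorem}\label{SystemFG}
Let $A_1,\dots,A_k$ be non trivial free groups of finite rank, with $k\ge2$. There is a freely indecomposable torsion-free hyperbolic model in which $(A_1,\dots,A_k)$ is a generic system.
\end{theorem}

\subsection{Joining two groups by a four times punctured sphere}

Let $G_1$ be either infinite cyclic or a torsion-free hyperbolic model. Let $G_2$ be a non trivial free group of finite rank. If $G_i$ is non abelian, let $b_i\in G_i$ be a filling element, as provided by Theorem \ref{Filling}. If $G_i$ is cyclic, let $b_i$ be the square of a generator. We define
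\[
G=G_1\# G_2=\grp{\,G_1,G_2,s_1,s_2\mid [b_1,s_1][b_2,s_2]=1\,}.
\]
Thus
\begin{equation}\label{Amalgam}
G=G_1*_{\grp{b_1}}S*_{\grp{b_2}}G_2,
\end{equation}
where $S=\grp{b_1,s_1,b_2,s_2}$ is the fundamental group of the closed orientable surface of genus $2$.

Cutting this surface along $b_1$ and $b_2$ gives a four times punctured sphere $\Sigma$. Its fundamental group $Q$ is generated by the boundary elements $b_1$, $s_1b_1^{-1}s_1^{-1}$, $b_2$ and $s_2b_2^{-1}s_2^{-1}$. So $G$ is the fundamental group of a graph of groups with surfaces $\Gamma$, in which a surface type vertex carrying $Q$ is joined by two edges to a vertex carrying $G_1$, and by two edges to a vertex carrying $G_2$. Let $T$ be its Bass-Serre tree.

Two distinct edges at a surface type vertex of $T$ correspond to distinct boundary lines of the universal cover $\tilde\Sigma$, so their stabilizers intersect trivially. Therefore a non trivial element fixes at most one non surface type vertex, that is, \emph{the pair $(G_1,G_2)$ is malnormal in $G$}. Moreover segments of length $3$ have trivial stabilizer, so $G$ is hyperbolic by the combination theorem \cite{BF}. It is torsion-free because the vertex groups are.

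The next proof uses the retraction from \cite[Proposition 5.1]{LPS}.

\begin{lemma}\label{SameType}
The group $G$ is a model. For $i=1,2$, every tuple from $G_i$ has the same type in $G$ as in $G_1*G_2$.
\end{lemma}

\begin{proof}
Add to $\Gamma$ an edge with trivial group between the two non surface type vertices. The fundamental group becomes $G*\grp z$. Collapsing this edge gives a graph of groups with surfaces with two vertices, carrying $Q$ and $P=G_1*zG_2z^{-1}$.

Define $r:G*\grp z\to P$ to be the identity on $G_1$, conjugation by $z$ on $G_2$, and trivial on $s_1,s_2,z$. This is a retraction, and $r(Q)$ contains the non commuting elements $b_1$ and $zb_2z^{-1}$. By Theorem \ref{Elementary}, both $P$ and $G$ are elementary subgroups of $G*\grp z$.

The group $P\simeq G_1*G_2$ is a model: either it is non abelian free, or Lemma \ref{FreeProduct} applies. Hence $G$ is a model. The statement on types follows, since conjugation by $z$ preserves types in $G*\grp z$.
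\end{proof}

\subsection{The cyclic splittings of $G$}

\begin{lemma}\label{Elliptic}
The groups $G_1$ and $G_2$ are elliptic in every cyclic $G$-tree. Moreover, $G$ is freely indecomposable.
\end{lemma}

\begin{proof}
Let $Y$ be a cyclic $G$-tree, and let $b=b_i$. By the choice of $b$, to show that $G_i$ is elliptic it is enough to show that $b$ is. Suppose that $b$ is hyperbolic with axis $\ell$, and let $e$ be an edge of $\ell$. We claim that
\begin{equation}\label{Claim}
\text{if } g\in G_i \text{ and } e\subset g\ell, \text{ then } g\in\grp b.
\end{equation}
The line $\ell$ lies in the minimal subtree of $S$, and $S$ does not split over the trivial group. So each edge of $\ell$ has non trivial stabilizer in $S$. If $e\subset g\ell$, the cyclic stabilizer of $e$ thus meets both $S$ and $gSg^{-1}$ non trivially, and so it contains a non trivial element $h$ of $S\cap gSg^{-1}$. If $g\in G_i\setminus\grp b$, the amalgam \eqref{Amalgam} gives $S\cap gSg^{-1}\le\grp b$. Then $h$ is hyperbolic and fixes $e$, which is absurd. This proves \eqref{Claim}.

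If $G_i$ is cyclic, its generator preserves $\ell$ and does not lie in $\grp b$, contradicting \eqref{Claim}.

Suppose that $G_i$ is non abelian. By \eqref{Claim}, the stabilizer of $e$ in $G_i$ is trivial, and the edges of $\ell$ in the $G_i$-orbit of $e$ are exactly the edges $b^ne$. Collapse all the edges of $Y$ outside this $G_i$-orbit. We get a $G_i$-tree with one orbit of edges and trivial edge stabilizers, in which $b$ sends one endpoint $v$ of $e$ to the other. By Bass-Serre theory $G_i=K*\grp b$, where $K$ is the stabilizer of $v$. As $G_i$ is non abelian, $K$ is non trivial. This contradicts the fact that $b$ is filling.

Finally, suppose that $Y$ has trivial edge stabilizers. Each of $G_1$, $S$ and $G_2$ fixes a vertex. These vertices coincide, because $b_1$ and $b_2$ each fix only one vertex. So $G$ is freely indecomposable.
\end{proof}

If $c$ is a curve on $\Sigma$, its non trivial powers are not boundary elements of $Q$. So they fix a single vertex of $T$, the one stabilized by $Q$. Since $\grp c$ is maximal cyclic in the free group $Q$, it follows that \emph{$\grp c$ is malnormal in $G$}.

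We now show that crossing cyclic splittings of $G$ come from $\Sigma$. This is in the spirit of the JSJ theory of Rips and Sela \cite{RS}, but here a direct argument is available.

\begin{lemma}\label{Crossing}
Let $Y,Y'$ be $G$-trees, not reduced to points, with infinite cyclic edge stabilizers. Suppose that any non trivial element fixing an edge in one of them is hyperbolic in the other. Then there are distinct curves $c,d$ on $\Sigma$ such that elements elliptic in $Y$ are elliptic in $T_c$, and elements elliptic in $Y'$ are elliptic in $T_d$.
\end{lemma}

\begin{proof}
By Lemma \ref{Elliptic}, the groups $G_1$ and $G_2$ are elliptic in both trees. In particular the boundary subgroups of $Q$ are elliptic in $Y$. Moreover $b_1$ and $b_2$ fix no edge of $Y$, as they are elliptic in $Y'$.

Any two distinct curves on $\Sigma$ cross. So Lemma \ref{MSLemma} gives a curve $c$ such that the fundamental groups of both components of $\Sigma\setminus c$ are elliptic in $Y$ (if $Q$ is elliptic, take any curve). All vertex stabilizers of $\hat T_c$ are then elliptic in $Y$. Hence there is an equivariant map $\hat T_c\to Y$ which sends vertices to vertices, and each edge linearly onto a possibly degenerate segment. It collapses the old edges, since each of them is fixed by a conjugate of $b_1$ or $b_2$. So it induces an equivariant map $\pi:T_c\to Y$.

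Some element is hyperbolic in $Y$, so $\pi$ is not constant. As $T_c$ has one orbit of edges, $\pi$ collapses no edge. If the images of two distinct edges had an edge in common, their stabilizers would lie in a common cyclic group, contradicting the malnormality of $\grp c$. Thus $\pi$ is locally injective, hence an embedding, and elements hyperbolic in $T_c$ are hyperbolic in $Y$.

In the same way we get a curve $d$ and an equivariant embedding $T_d\to Y'$. The element $c$ fixes an edge of $Y$, so it is hyperbolic in $Y'$, whereas $d$ is elliptic in $Y'$. So the curves are distinct.
\end{proof}

\begin{lemma}\label{Fill}
Let $c,d$ be distinct curves on $\Sigma$. If all the elements of a subgroup $H\le G$ are elliptic in both $T_c$ and $T_d$, then $H$ is conjugate into $G_1$ or $G_2$.
\end{lemma}

\begin{proof}
Two distinct curves on a four times punctured sphere fill it: each component of $\Sigma\setminus(c\cup d)$ is a disk, or an annulus around a boundary component. So every closed geodesic not contained in $\partial\Sigma$ crosses $c$ or $d$. Similarly, the common perpendicular of two boundary lines of $\tilde\Sigma$ crosses a lift of $c$ or of $d$, and this lift separates the two lines. The path in $T$ between two distinct non surface type vertices goes through a surface type vertex, so we obtain:
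\begin{itemize}
\item[$(*)$] two distinct non surface type vertices of $T$ are separated by a new edge in $\hat T_c$ or in $\hat T_d$.
\end{itemize}

Let $h\in H$ be non trivial. If $h$ were hyperbolic in $T$, then by $(*)$ its axis in $\hat T_c$ or in $\hat T_d$ would contain a new edge, and $h$ would be hyperbolic in $T_c$ or in $T_d$. So $h$ is elliptic in $T$. If $h$ fixes a surface type vertex, its geodesic crosses neither $c$ nor $d$, so $h$ is a boundary element and also fixes an adjacent vertex. In all cases $h$ fixes a non surface type vertex $v_h$.

In particular $h$ is not conjugate to a power of $c$ or of $d$. So it fixes no edge of $T_c$ or $T_d$, and its only fixed point in each of these trees is the image of $v_h$. If $v_h\ne v_{h'}$ for some non trivial $h,h'\in H$, then by $(*)$ the elements $h$ and $h'$ have disjoint fixed sets in $T_c$ or in $T_d$. Then $hh'$ is hyperbolic in that tree, a contradiction. So $H$ fixes a non surface type vertex of $T$.
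\end{proof}

\subsection{The independent generic sets of $G$}

\begin{proposition}\label{Localize}
Every finite independent generic set in $G$ is conjugate into $G_1$ or $G_2$.
\end{proposition}

\begin{proof}
Let $D$ be such a set, which we may assume non empty, and apply Theorem \ref{TopFloor}. The group $G$ is freely indecomposable and not free, so $\grp D$ is not a free factor. Thus $\grp D$ lies in a non surface type vertex group of some decomposition of $G$ with an admissible surface.

Choose two crossing curves on this surface, and let $Y,Y'$ be the associated $G$-trees with one orbit of edges. They satisfy the hypothesis of Lemma \ref{Crossing}, and $\grp D$ is elliptic in both. So all elements of $\grp D$ are elliptic in $T_c$ and $T_d$, for some distinct curves $c,d$ on $\Sigma$. We conclude by Lemma \ref{Fill}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SystemFG}]
Let $H_1=A_1$, and $H_j=H_{j-1}\#A_j$ for $2\le j\le k$. By induction and Lemmas \ref{SameType} and \ref{Elliptic}, each $H_j$ with $j\ge2$ is a freely indecomposable torsion-free hyperbolic model. We show by induction that $(A_1,\dots,A_j)$ is a generic system in $H_j$.

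This family is malnormal, because $(A_1,\dots,A_{j-1})$ is malnormal in $H_{j-1}$ and $(H_{j-1},A_j)$ is malnormal in $H_j$. By Proposition \ref{Localize} and Lemma \ref{SameType}, the finite independent generic sets of $H_j$ are the conjugates of those finite subsets of $H_{j-1}$ or of $A_j$ which are independent generic sets in $H_{j-1}*A_j$.

For $j=2$, these subsets are the parts of bases of $A_1$ or $A_2$, by Theorem \ref{FreeFacts}(ii). For $j>2$, Lemma \ref{FreeProduct} shows that they are the finite independent generic sets of $H_{j-1}$ and the parts of bases of $A_j$. The induction hypothesis gives the result.
\end{proof}

\begin{remark}
Let $n\ge2$, and let $w$ be a cyclically reduced word in $e_1,\dots,e_n$ containing all reduced words of length $3$. By the proof above and Lemma \ref{SystemSpec}, the one-relator group
\[
\grp{\,h,e_1,\dots,e_n,s_1,s_2\mid[h^2,s_1][w,s_2]=1\,}
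\]
is a model with spectrum $\{1,n\}$. In it, $\{h\}$ and $\{e_1,\dots,e_n\}$ are maximal independent generic sets.
\end{remark}

\section{Independent generic sets in locally free models}\label{LF}

Without finite generation, any family of non trivial countable free groups can be prescribed.

\begin{theorem}\label{SystemLF}
Let $\lambda$ be an infinite cardinal, and let $(A_i)_{i\in I}$ be a (possibly empty) family of non trivial countable free groups with $|I|\le\lambda$. There is a locally free model of cardinality $\lambda$ in which $(A_i)_{i\in I}$ is a generic system.
\end{theorem}

\subsection{Long products of commutators}

Let $\gamma_m(\bar y)=[y_1,y_2]\cdots[y_{2m-1},y_{2m}]$. This element is never primitive, but we show that no single formula can detect this for large $m$. The proof is a rank and stabilizer argument of the kind used for Zilber's indecomposability theorem. For powers of types in general stable groups, see Newelski \cite{Newelski}.

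\begin{lemma}\label{Commutators}
Let $\phi(x,\bar u)$ be a formula without parameters. The following holds for all large enough $m$. Let $t,y_1,\dots,y_{2m}$ be distinct elements of a basis of a free group $\F$, and let $\bar g$ be a tuple in the subgroup generated by the other basis elements. Then
\[
\F\models\phi(t,\bar g)\leftrightarrow\phi(\gamma_m(\bar y),\bar g).
\]
\end{lemma}

\begin{proof}
We work in a monster model $\M$. Let $\psi(x;z,\bar u)$ be the formula $\phi(zx,\bar u)$. Let $\mathcal B$ be the Boolean algebra of subsets of $\M$ generated by the instances of $\psi$, and let $S_\psi$ be its Stone space. The algebra $\mathcal B$ is invariant under left translations, so the group $\M$ acts on $S_\psi$ by homeomorphisms. Since $\psi$ is stable, $S_\psi$ has finite Cantor-Bendixson rank (see \cite[Chapter 1]{PillayStability} or \cite[Chapter II]{Shelah}).

Define $q_m\in S_\psi$ as follows. A set $U\in\mathcal B$, definable over a tuple $\bar e$, belongs to $q_m$ if $\gamma_m(\bar a)\in U$ for a tuple $\bar a$ of $2m$ independent generics over $\bar e$. The type $p_0^{(2m)}$ is stationary, so its global non forking extension is definable over $\emptyset$. Hence $q_m$ is well defined, and it is definable over $\emptyset$.

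Let $U\in\mathcal B$ be definable over $\bar e$, and let $a,b$ be independent generics over $\bar e$. By choosing $2m$ further independent generics over $\bar e,a,b$, we see that
\begin{equation}\label{Step}
U\in q_{m+1}\iff U\in[a,b]\cdot q_m.
\end{equation}
Thus $q_{m+1}$ is in the closure of the orbit of $q_m$, so its rank is at least that of $q_m$. The rank of $q_m$ is therefore constant, say equal to $\rho$, for all $m$ beyond some $m_0$. Fix $m\ge m_0$.

Choose $U$ isolating $q_{m+1}$ among the points of rank at least $\rho$. Then \eqref{Step} gives a realization $(a,b)$ of $p_0^{(2)}$ with $[a,b]\cdot q_m=q_{m+1}$. Since $q_m$ and $q_{m+1}$ are definable over $\emptyset$, this equality is expressed by a formula in $(a,b)$ without parameters. So it holds for \emph{every} realization of $p_0^{(2)}$. The stabilizer $K$ of $q_m$ is likewise definable over $\emptyset$, and it contains $[a,b]^{-1}[a',b']$ whenever $(a,b)$ and $(a',b')$ realize $p_0^{(2)}$.

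We claim that $K=\M$. View $\F_3=\grp{e_1,e_2,e_3}$ as an elementary subgroup of $\M$. The subgroup $K_3=K\cap\F_3$ is definable over $\emptyset$ in $\F_3$, hence characteristic, and it contains
\[
[e_1,e_2]^{-1}[e_1,e_2e_3]=e_2[e_1,e_3]e_2^{-1}.
\]
So it contains all the $[e_i,e_j]$, and $\F_3/K_3$ is a finitely generated abelian group. If this quotient were non trivial, then for some prime $p$ the set $\{x^ph: x\in\F_3,\ h\in K_3\}$ would be a proper definable subgroup of finite index. This contradicts connectedness, and proves the claim.

Now if $U\in\mathcal B$ is generic, one of its left translates belongs to $q_m$, so $U$ itself does. Hence $q_m$ is the restriction to $\mathcal B$ of the global generic type. In the situation of the lemma, we may assume by Theorem \ref{FreeFacts}(i) that $\F$ has finite rank and is an elementary subgroup of $\M$. By Theorem \ref{FreeFacts}(ii), the elements $t,y_1,\dots,y_{2m}$ are independent generics over $\bar g$. So each side of the equivalence says that $\phi(x,\bar g)$ belongs to $q_m$.
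\end{proof}

\subsection{Almost elementary endomorphisms}\label{Endo}

Fix an infinite cardinal $\lambda$, and non trivial free groups $A_i$ for $i\in I$, with disjoint bases $B_i$ whose union $B$ has cardinality at most $\lambda$. For later use, we do not yet assume that the $A_i$ are countable. Let $X$ be a further set of cardinality $\lambda$, and let $\F$ be the free group on $B\sqcup X$. We call the elements of $B\sqcup X$ \emph{letters}. We write $|g|$ for the word length, and $|\bar g|$ for the largest length of an entry of a tuple.

Enumerate the formulas without parameters as $\phi_1,\phi_2,\dots$. An endomorphism $f$ of $\F$ is \emph{$n$-elementary} if $\F\models\phi_j(\bar g)\leftrightarrow\phi_j(f(\bar g))$ whenever $j\le n$ and $|\bar g|\le n$.

Choose in $X$ pairwise distinct letters
\[
s,\qquad z_\alpha,\ t_\alpha,\ y_{\alpha,1},\ y_{\alpha,2},\ \dots\qquad(\alpha\in I\sqcup X).
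\]
For $i\in I$, choose subsets $B_i^1\subseteq B_i^2\subseteq\cdots$ of $B_i$ with $|B_i^k|\le k$, whose union is $B_i$ if $B_i$ is countable. For $\alpha\in X$, put $B_\alpha^k=\emptyset$. Let $\F^{(k)}$ be the subgroup generated by $X$ and $\bigcup_iB_i^k$.

Let $k,m\ge1$. For each $\alpha\in I\sqcup X$, choose a reduced word $u_\alpha$ on the alphabet $E_\alpha=\{s,z_\alpha\}\cup B_\alpha^k$ which begins and ends with $z_\alpha$, and contains every reduced word of length $2$ on this alphabet. We take these words independent of $m$, and of length bounded in terms of $k$ only. Let
\[
w_\alpha=u_\alpha\,\gamma_m(y_{\alpha,1},\dots,y_{\alpha,2m})\,u_\alpha,
\]
and define an endomorphism $f_{k,m}$ of $\F$ by
\[
f_{k,m}(x)=w_x\quad(x\in X),\qquad f_{k,m}(a)=w_i\,a\,w_i^{-1}\quad(a\in A_i).
\]
The images of the letters have bounded length, so $f_{k,m}$ is Lipschitz. It maps $\F^{(l)}$ into itself for every $l\ge k$.

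As in \cite{Sklinos} and \cite{Bruck}, we detect non primitive elements by Whitehead graphs. Let $w$ be a cyclically reduced word on a finite alphabet $Z$ with $|Z|\ge2$. Its Whitehead graph has vertex set $Z^{\pm1}$, and an edge between $a$ and $b^{-1}$ for each subword $ab$ of length $2$ of the cyclic word $w$. Whitehead's lemma \cite{Whitehead,Stallings} states that if this graph is connected and has no cut vertex, then $w$ is not primitive in the free group on $Z$.

\begin{lemma}\label{Kill}
The map $f=f_{k,m}$ is injective. If $g\in\F^{(k)}$ and $f(g)$ is primitive, then $g$ is conjugate into some $A_i$.
\end{lemma}

\begin{proof}
Clearly $f$ is injective on each $A_i$. Let $g\ne1$ be an element which is not conjugate into any $A_i$. We may replace it by a cyclic permutation of its cyclic reduction. So we can write it as a cyclically reduced word $g_1\cdots g_r$, where each $g_j$ lies in $X^{\pm1}$ or is a non trivial reduced word in some $A_i$, and no two cyclically consecutive factors lie in the same $A_i$.

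Each $f(g_j)$ is one of the reduced words $w_x^{\pm1}$ or $w_ig_jw_i^{-1}$. Its first and last letters lie in $\{z_\alpha,z_\alpha^{-1}\}$, where $\alpha$ is the corresponding index $x$ or $i$. Cyclically consecutive factors have the same index only if both equal $x$ or both equal $x^{-1}$ for some $x\in X$, and then there is no cancellation between their images either. So $f(g_1)\cdots f(g_r)$ is cyclically reduced as written. In particular $f(g)\ne1$, and $f$ is injective.

Assume moreover that $g\in\F^{(k)}$. Let $Z$ be the set of letters occurring in $f(g)$, and let $W$ be the Whitehead graph of $f(g)$ on $Z$. Let $\alpha$ be the index of one of the factors. Then $w_\alpha^{\pm1}$ is a subword of $f(g)$, and a subword contributes the same edges as its inverse. Because of $u_\alpha$, the graph $W$ contains the complete graph on $E_\alpha^{\pm1}$. Dropping the index $\alpha$, the subword $z\gamma_m(\bar y)z$ contributes the path
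\[
z,\ \ y_1^{-1},y_2,y_1,y_2^{-1},\ \ \dots,\ \ y_{2m-1}^{-1},y_{2m},y_{2m-1},y_{2m}^{-1},\ \ z^{-1}.
\]
Hence $W$ contains an embedded cycle $C_\alpha$ whose vertices are all the letters of $w_\alpha$ and their inverses.

Since $g\in\F^{(k)}$, the letters of a factor $g_j\in A_i$ occur in $w_i$. So the cycles $C_\alpha$ cover all the vertices of $W$. They all contain both $s$ and $s^{-1}$. Thus $W$ is connected, and remains so when any vertex is removed. By Whitehead's lemma $f(g)$ is not primitive in $\grp Z$, hence not in $\F$.
\end{proof}

\begin{lemma}\label{Approx}
Given $k$ and $n$, the map $f_{k,m}$ is $n$-elementary for all large enough $m$.
\end{lemma}

\begin{proof}
Define $f^0$ like $f_{k,m}$, but with $u_\alpha t_\alpha u_\alpha$ in place of $w_\alpha$. Then $f^0=\sigma\circ\tau\circ\iota$, where
\[
\iota(x)=t_x\ \ (x\in X),\qquad \tau(a)=t_iat_i^{-1}\ \ (a\in B_i),\qquad \sigma(t_\alpha)=u_\alpha t_\alpha u_\alpha\ \ (\alpha\in I\sqcup X),
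\]
and each of these maps fixes the remaining letters. The map $\iota$ is an isomorphism onto a free factor. The map $\tau$ is an automorphism, and so is $\sigma$, since no $t_\beta$ occurs in any $u_\alpha$. By Theorem \ref{FreeFacts}(i), the map $f^0$ is elementary.

Let $j\le n$ and $|\bar g|\le n$. We can write
\[
f^0(\bar g)=\bar v(t_{\alpha_1},\dots,t_{\alpha_r},\bar e),\qquad
f_{k,m}(\bar g)=\bar v(\gamma_m(\bar y_{\alpha_1}),\dots,\gamma_m(\bar y_{\alpha_r}),\bar e).
\]
Here the indices $\alpha_1,\dots,\alpha_r$ are distinct, the letters $\bar e$ are taken among $s$, the $z_\alpha$ and $B$, and $\bar v$ is a tuple of words, independent of $m$, whose lengths are bounded in terms of $k$ and $n$.

Up to renaming variables, only finitely many formulas $\phi_j(\bar v)$ arise as $j$ and $\bar g$ vary. Take $m$ so large that Lemma \ref{Commutators} applies to each of them, with any of its variables in the role of $x$. We can then replace $t_{\alpha_1},\dots,t_{\alpha_r}$ by $\gamma_m(\bar y_{\alpha_1}),\dots,\gamma_m(\bar y_{\alpha_r})$ one at a time without changing the truth value. Indeed, when $t_\alpha$ is replaced, the other arguments involve neither $t_\alpha$ nor $\bar y_\alpha$. So $\phi_j(f_{k,m}(\bar g))$ is equivalent to $\phi_j(f^0(\bar g))$, and hence to $\phi_j(\bar g)$.
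\end{proof}

\subsection{The direct limit}

Up to permutations of the letters, there are only finitely many tuples of a given size with entries of bounded length. So for each $r$ there is an integer $N(r)\ge r$ such that:
\begin{itemize}
\item[(a)] if $j\le r$, if $\phi_j(\bar x)$ is the formula $\exists y\,\phi_{j'}(y,\bar x)$, and if $\F\models\phi_j(\bar g)$ with $|\bar g|\le r$, then $j'\le N(r)$ and $\F\models\phi_{j'}(h,\bar g)$ for some $h$ with $|h|\le N(r)$;
\item[(b)] every non primitive element of length at most $r$ satisfies some formula $\phi_j(x)\notin p_0$ with $j\le N(r)$.
\end{itemize}
For (b) we have used Theorem \ref{FreeFacts}(ii).

Put $r_1=1$. Given $r_k$, let $n_k=N(r_k)$, and use Lemma \ref{Approx} to choose $m$ such that $f_k=f_{k,m}$ is $n_k$-elementary. Let $L_k\ge1$ be an integer with $|f_k(g)|\le L_k|g|$ for all $g$, and put $r_{k+1}=2L_kn_k$. Define $M$ as the direct limit of
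\[
\F\xrightarrow{\ f_1\ }\F\xrightarrow{\ f_2\ }\F\xrightarrow{\ f_3\ }\cdots.
\]
The maps are injective, so $M$ is locally free of cardinality $\lambda$. For $k$ large, a tuple $\bar g$ from $M$ is represented by a unique tuple $\bar g_k$ in the $k$-th copy of $\F$, and $\bar g_{k+1}=f_k(\bar g_k)$.

\begin{lemma}\label{Limit}
For every formula $\phi$ and every tuple $\bar g$ from $M$, we have $M\models\phi(\bar g)$ if and only if $\F\models\phi(\bar g_k)$ for all large $k$. In particular $M$ is a model. If $g\in M$ realizes $p_0$, then $g_k$ is primitive for all large $k$.
\end{lemma}

\begin{proof}
We have $|\bar g_{k+1}|/r_{k+1}\le\frac12|\bar g_k|/r_k$, so $|\bar g_k|\le r_k$ for all large $k$. Also, $|\bar g_k|\le n_k$ implies $|\bar g_{k+1}|\le L_kn_k\le n_{k+1}$. Since $f_l$ is $n_l$-elementary for every $l$, we get:
\begin{itemize}
\item[$(\dagger)$] if $j\le n_k$ and $|\bar g_k|\le n_k$, then the truth value of $\phi_j(\bar g_l)$ in $\F$ is the same for all $l\ge k$.
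\end{itemize}
As $r_k$ tends to infinity, the truth value of $\phi(\bar g_k)$ is eventually constant for every $\phi$ and $\bar g$.

We prove the first statement by induction on $\phi$. For atomic formulas it follows from injectivity, and it passes to Boolean combinations by eventual constancy. Let $\phi=\phi_j$ be the formula $\exists y\,\phi_{j'}(y,\bar x)$. A witness in $M$ gives witnesses in $\F$ for all large $k$, by induction. Conversely, suppose that $\F\models\phi_j(\bar g_k)$ for all large $k$, and fix such a $k$ with $j\le r_k$ and $|\bar g_k|\le r_k$. By (a) we have $j'\le n_k$, and there is $h\in M$ with $|h_k|\le n_k$ and $\F\models\phi_{j'}(h_k,\bar g_k)$. By $(\dagger)$ and induction, $M\models\phi_{j'}(h,\bar g)$. This proves the first statement. Applying it to sentences shows that $M$ is a model.

Finally, suppose that $|g_k|\le r_k$ and that $g_k$ is not primitive. By (b), it satisfies a formula $\phi_j\notin p_0$ with $j\le n_k$. By $(\dagger)$ and the first statement we get $M\models\phi_j(g)$, so $g$ does not realize $p_0$.
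\end{proof}

We view $A_i$ as a subgroup of $M$ through the first copy of $\F$. Each $f_k$ restricts to a conjugation on $A_i$, so by induction the map $a\mapsto a_k$ is the restriction to $A_i$ of an inner automorphism of $\F$. By Lemma \ref{Limit}, a tuple from $A_i$ thus has the same type in $M$ as in $\F$. With Theorem \ref{FreeFacts}(ii), this gives:

\begin{corollary}\label{InFactor}
A finite subset of $A_i$ is an independent generic set in $M$ if and only if it is part of a basis of $A_i$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{SystemLF}]
Assume now that the $A_i$ are countable. In each copy of $\F$, the subgroups $A_i\le M$ are represented by conjugates of the free factors $A_i$. So they form a malnormal family in each copy, hence in $M$. By Corollary \ref{InFactor}, it remains to show that a non empty finite independent generic set $D\subset M$ is conjugate into some $A_i$.

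The subgroups $\F^{(l)}$ increase to $\F$, and $f_k$ maps $\F^{(l)}$ into itself for $k\le l$. Hence every $g\in M$ satisfies $g_k\in\F^{(k)}$ for all large $k$. If $g$ realizes $p_0$, then $f_k(g_k)$ is primitive for large $k$ by Lemma \ref{Limit}. By Lemma \ref{Kill}, the element $g_k$ is then conjugate into some $A_i$.

Apply this to the elements $d\in D$, and to the products $dd'$ of two distinct elements of $D$, which also realize $p_0$. For $k$ large, all the $d_k$ and $d_kd'_k$ are elliptic in the Bass-Serre tree of the free product $\F=(\ast_{i}A_i)*\grp X$. Each $d_k$ fixes exactly one vertex, whose stabilizer is a conjugate of some $A_i$. Since $d_kd_k'$ is elliptic, this vertex does not depend on $d$. So $D$ is conjugate in $M$ into $A_i$.
\end{proof}

The same construction takes care of uncountable cardinals.

\begin{proposition}\label{Uncountable}
If $\aleph_0<\kappa\le\lambda$, there is a locally free model of cardinality $\lambda$ with spectrum $\{\kappa\}$.
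\end{proposition}

\begin{proof}
Construct $M$ as above from a single free group, with basis $B$ of cardinality $\kappa$. By Corollary \ref{InFactor}, the set $B$ is an independent generic set in $M$. By Lemma \ref{Bounds}(ii), every maximal independent generic set has cardinality at least $\kappa$.

Modulo the subgroup generated by the squares, each $w_\alpha$ is trivial, so each $f_k$ kills $X$ and fixes $B$. Hence $M/M^2$ is spanned by $B$. By Lemma \ref{Bounds}(i), every independent generic set has cardinality at most $\kappa$.
\end{proof}

\section{The possible spectra}\label{Spectra}

By Zorn's lemma a spectrum is never empty. It contains $0$ only if $p_0$ is omitted, in which case it equals $\{0\}$.

\begin{proof}[Proof of Theorem \ref{MainFG}]
A finitely generated model $G$ realizes $p_0$ by \cite[Proposition 4.5]{LPS}. By Lemma \ref{Bounds}(i), its spectrum is thus contained in the finite set $\{1,\dots,\dim G/G^2\}$.

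Conversely, write a given non empty finite set of positive integers as $\{n_1,\dots,n_k\}$ with $k\ge2$, repeating an entry if necessary. Apply Theorem \ref{SystemFG} with $A_i=\F_{n_i}$, and then Lemma \ref{SystemSpec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainAll}]
Let $M$ be a model of cardinality $\lambda$. By Lemma \ref{Bounds}(ii), any two elements $\kappa,\kappa'$ of $\Spec(M)$ satisfy $\kappa+\aleph_0=\kappa'+\aleph_0$. So if the spectrum contains an uncountable cardinal $\kappa$, it equals $\{\kappa\}$, and of course $\kappa\le\lambda$. Otherwise it is $\{0\}$ or a non empty subset of $\{1,2,\dots,\aleph_0\}$.

Conversely, let $I\subseteq\{1,2,\dots,\aleph_0\}$, and apply Theorem \ref{SystemLF} with $A_i$ free of rank $i$. By Lemma \ref{SystemSpec}, we get a locally free model of cardinality $\lambda$ whose spectrum is $I$ if $I$ is non empty, and $\{0\}$ if $I$ is empty. The remaining cases are given by Proposition \ref{Uncountable}.
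\end{proof}

The existence of models omitting $p_0$ follows from \cite{Sklinos}, and that of models realizing $p_0$ but omitting $p_0^{(2)}$ is due to Pillay \cite[Theorem 4.4]{LPS}. Those proofs use the omitting types theorem, which produces countable models. Applying Theorem \ref{MainAll} to the sets $\{0\}$, $\{n\}$, $\{1,2,3,\dots\}$ and $\{1,\aleph_0\}$ gives more.

\begin{corollary}
In every infinite cardinality, each of the following holds for some locally free model:
\begin{itemize}
\item[(i)] it omits $p_0$;
\item[(ii)] it realizes $p_0^{(n)}$ but omits $p_0^{(n+1)}$, for any given $n\ge1$;
\item[(iii)] it realizes every $p_0^{(n)}$ but has no infinite independent generic set;
\item[(iv)] it has an infinite independent generic set, and also a realization of $p_0$ which forks with every realization of $p_0$ in the model.
\end{itemize}
\end{corollary}

\end{document}
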